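\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Nodal solutions for general weights]{Sign changing solutions for a weighted $p$-Laplace equation: non-monotone weights, and a sharp criterion for monotone ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weighted $p$-Laplace equation has decaying radial solutions with any prescribed number of sign changes, without assuming that the weight is monotone. For a superlinear nonlinearity, all that is asked of the weight at infinity is to stay away from zero and to have unbounded local averages. Among nondecreasing weights we find exactly those for which every admissible nonlinearity has such solutions. The nonlinearity is merely continuous. It is sub-critical in the sense of Berestycki and Lions, and only for positive values. The proof is a shooting argument in which the decay of the energy is replaced by an area inequality for the action.
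\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with radial solutions of
\begin{equation}\label{pde}
\operatorname{div}\big(\mathsf a\,|\nabla u|^{p-2}\nabla u\big)+\mathsf b\,f(u)=0\quad\text{in }\R^d,\qquad\lim_{|x|\to\infty}u(x)=0,
\end{equation}
that change sign a prescribed number of times. Here $p>1$, and $\mathsf a,\mathsf b$ are positive and radial. A change of variable, recalled in Section~\ref{S2}, leads to
\begin{equation}\label{P}
\big(q(r)\,\phi_p(v')\big)'+q(r)f(v)=0\quad(r>0),\qquad v'(0)=0,\qquad\lim_{r\to\infty}v(r)=0,
\end{equation}
where $\phi_p(s)=|s|^{p-2}s$. We put $p'=p/(p-1)$. A solution is a function $v\in C^1([0,\infty))$ with $q\,\phi_p(v')\in C^1((0,\infty))$. Its \emph{nodes} are the zeros lying in the interior of its support.

The weight $q\in C^1((0,\infty))$ is positive and integrable near $0$. With $Q(r)=\int_0^rq$, we always assume
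\[
\lim_{r\to0}\frac Qq=0\qquad\text{and}\qquad\liminf_{r\to0}\Big(\frac Qq\Big)'>0.\leqno(q1)
\]
This holds, by L'H\^opital's rule, if $rq'/q\to N-1$ as $r\to0$ for some $N>0$. At infinity we shall use some of the following conditions:
\[
\liminf_{r\to\infty}q(r)>0\qquad\text{and}\qquad\limsup_{r\to\infty}\int_r^{r+1}q=\infty,\leqno(q2)
\]
\[
\begin{gathered}
\text{\emph{there is $m>1$ such that}}\quad\max_Iq\le m\min_Iq\\
\text{\emph{for some arbitrarily long compact intervals }}I\subset[1,\infty),
\end{gathered}\leqno(q3)
\]
\[
\limsup_{r\to\infty}\,r^p\big(q(r+1)-q(r)\big)>0.\leqno(q4)
\]
For the nonlinearity $f\in C(\R)$, with $F(s)=\int_0^sf$, the conditions are
\begin{itemize}
\item[$(F1)$] \emph{there are $\beta^-<0<\beta^+$ with $F<0$ on $(\beta^-,\beta^+)\setminus\{0\}$, $F(\beta^\pm)=0$ and $f(\beta^\pm)\ne0$,}
\item[$(F2)$] \emph{$sf(s)>0$ for $s\notin(\beta^-,\beta^+)$, and $F(s)\to\infty$ as $|s|\to\infty$.}
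\end{itemize}
To express sub-criticality, set
\[
\Theta(r)=\int_0^r\phi_{p'}(Q/q),\qquad\kappa(r)=\int_r^1q^{1-p'},\qquad f^*(s)=\max_{[0,s]}f.
\]
For $s\ge\beta^+$ let $\varrho(s)$ be the largest $r\in(0,1]$ such that $\phi_{p'}(f^*(s))\,\Theta(r)\le s/2$. We assume
\[
\kappa(\varrho(s))=o(s^{p'})\quad\text{as }s\to+\infty.\leqno(G)
\]

\begin{remark}\label{remG}
Suppose that $q(r)\asymp r^{N-1}$ near $0$, where $\asymp$ means that the ratio lies between two positive constants. Then $\Theta(r)\asymp r^{p'}$ near $0$ and $\varrho(s)^p\asymp\min\{1,s^{p-1}/f^*(s)\}$. Hence:
\begin{itemize}
\item if $N>p$, $(G)$ means $f^*(s)=o(s^{p^*-1})$, where $p^*=Np/(N-p)$;
\item if $N=p$, it means $f^*(s)=O(\exp(\eps s^{p'}))$ for every $\eps>0$;
\item if $N<p$, it is void.
\end{itemize}
If we only know that $rq'/q\to N-1$, then $q\ge c\,r^{N'-1}$ near $0$ for each $N'>N$, so all strictly sub-critical powers satisfy $(G)$. The growth of $f$ at $-\infty$ is not restricted by $(G)$.
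\end{remark}

Our two main results read as follows.

\begin{thm}\label{T1}
Assume $(q1)$, $(F1)$, $(G)$ and one of the following:
\begin{itemize}
\item[(a)] $(q2)$ and $(F2)$ hold, and $f(s)/\phi_p(s)\to\infty$ as $|s|\to\infty$;
\item[(b)] $(q2)$, $(q3)$ and $(F2)$ hold;
\item[(c)] $q$ is nondecreasing, and $(q3)$, $(q4)$ hold.
\end{itemize}
Then, for every integer $k\ge0$, problem \eqref{P} has a solution with $v(0)>0$ that changes sign exactly $k$ times. If $q$ is strictly increasing, or if $F(s)=O(|s|^p)$ as $s\to0$, this solution has exactly $k$ nodes, and they are simple zeros.
\end{thm}

\begin{thm}\label{T2}
Let $q$ be nondecreasing and satisfy $(q1)$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $f$ satisfying $(F1)$ and $(G)$, and every $k\ge0$, problem \eqref{P} has a solution with $v(0)>0$ that changes sign exactly $k$ times.
\item[(ii)] Conditions $(q3)$ and $(q4)$ hold.
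\end{itemize}
For such weights, $(q3)$ is equivalent to $\liminf_{r\to\infty}q/Q=0$, and $(q4)$ holds whenever $q$ is unbounded.
\end{thm}

Section~\ref{S2} returns to \eqref{pde} and gives examples. Section~\ref{S3} introduces a regularized system and an area inequality. That inequality is the source of our two main estimates.
\begin{enumerate}
\item[1.] The \emph{Amplitude Lemma} (Lemma~\ref{amp}) produces solutions which are regular at the origin and large at $r=1$. It is the only place where $(G)$ is used. Solutions with many zeros are deduced from it in Section~\ref{S4}.
\item[2.] The \emph{Action Lemma} (Lemma~\ref{action}) bounds the action of an oscillation at the moment when the shooting first carries it to a given radius. It follows that oscillations cannot cross a region where $q$ is large.
\end{enumerate}
Theorem~\ref{T1} is proved in Section~\ref{S5} and Theorem~\ref{T2} in Section~\ref{S6}, where we also say what is left open.

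Among earlier contributions, our starting point is \cite[Theorem~1.1]{CDGM}, by Cort\'azar, Dolbeault, Garc\'ia-Huidobro and Man\'asevich. They obtain solutions with $k$ nodes when
\begin{equation}\label{old}
q'>0,\qquad q'/q\text{ is strictly decreasing},\qquad0<C_1\le rq'/q\le C_2,
\end{equation}
and $q^{p'}(r+r_0)-q^{p'}(r)\to\infty$ as $r\to\infty$ for all $r_0>0$. Besides $(F1)$ and the sign condition in $(F2)$, they require $f$ to be locally Lipschitz away from $0$, $F(\infty)=F(-\infty)$, and a sub-criticality condition of the type introduced by Castro and Kurepa \cite{CK}. Appendix~\ref{App} shows that their theorem is contained in case (c).

The closest recent result is due to Badalucco \cite{Ba}. He takes $p=2$ and a locally Lipschitz $f$ which behaves at $\pm\infty$ like a superlinear sub-critical power. He assumes that $q'>0$, that $rq'/q$ has a limit $\ge1$ at $0$, and that $r^2q'/q\to\infty$ at infinity. His existence theorem falls under (a) if $q$ is unbounded and under (c) if $q$ is bounded.

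For $q=r^{N-1}$ we refer to \cite{JK,MTW,DGM,CGY}. The last of these papers allows $f(\beta^\pm)=0$, which we do not. All the works just mentioned have $q'>0$, so that the energy decreases along solutions. Nehari's gluing method \cite{Ne,BW} does not need this, but it requires a monotonicity condition on $f(s)/s$. The growth condition in Remark~\ref{remG} for $N>p=2$ is that of Berestycki and Lions \cite{BL}.

Several of our tools are borrowed. From \cite{CDGM} we take the idea of counting rotations at a fixed energy level, and the use of the function $q^{p'}E$. The lower bound $\varrho$ for the radius at which a solution has lost half of its height goes back to \cite{CK}. The formula for the variation of the action is classical \cite[Chapter~9]{Ar}.

\section{Two weights and examples}\label{S2}

Let $a=r^{d-1}\mathsf a$ and $b=r^{d-1}\mathsf b$ be positive and of class $C^1$ on $(0,\infty)$. Suppose that $\chi(r)=\int_0^r(b/a)^{1/p}$ is finite and tends to infinity with $r$. As in \cite{PGMS,CDGM}, a radial function $u$ solves the equation in \eqref{pde} for $r>0$ if and only if $v=u\circ\chi^{-1}$ solves the equation in \eqref{P} with
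\[
q=\big(a^{1/p}b^{1/p'}\big)\circ\chi^{-1}.
\]
Thus Theorem~\ref{T1} carries over to \eqref{pde}. We single out one consequence.

\begin{coro}
Let $d\ge2$, and let $\mathsf a,\mathsf b\in C^1(\R^d)$ be radial and lie between two positive constants. Let $f$ satisfy $(F1)$, $(F2)$ and the growth condition of Remark~\ref{remG} with $N=d$. Then, for every $k\ge0$, problem \eqref{pde} has a radial solution which changes sign exactly $k$ times.
\end{coro}

\begin{proof}
Here $q(t)\asymp t^{d-1}$ on $(0,\infty)$, and $tq'/q\to d-1$ as $t\to0$. So case (b) applies.
\end{proof}

\begin{example}[Slow and fast growth]
Case (c) covers $q=r^{N-1}$ for all $N>1$, whereas the assumptions of \cite{CDGM} require $N>2-1/p$. It also covers $q=\log(1+r)$ and $q=re^{\sqrt r}$. The hyperbolic weight $q=(\sinh r)^{d-1}$, $d\ge2$, fails $(q3)$, but is admissible in case (a).
\end{example}

\begin{example}[Bounded weights]
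Let $q=1-(1+r)^{-\sigma}$ with $\sigma>0$. Property (i) of Theorem~\ref{T2} holds if and only if $\sigma\le p-1$. For $p=2$, the condition of \cite{Ba} requires $\sigma<1$.
\end{example}

\begin{example}[Oscillating weights]
Let $q=r^{N-1}(2+\sin r^2)$ with $N>1$. The damping $q'/q$ is unbounded from above and from below at infinity, and yet $(q1)$--$(q3)$ hold.
\end{example}

\section{Preliminary results}\label{S3}

The hypotheses of Theorem~\ref{T1} are in force until the end of Section~\ref{S5}. In all three cases $Q(r)\to\infty$ as $r\to\infty$.

In case (c), if $f$ has a first zero $\zeta>\beta^+$, we replace $f$ by $0$ on $(\zeta,\infty)$, as in \cite{BL}. We do the same to the left of $\beta^-$. This preserves $(G)$. A solution of the modified problem solves the original one: if its maximum exceeded $\zeta$, then $q\phi_p(v')$ would vanish on the corresponding component of $\{v>\zeta\}$ and $v$ would be constant, and similarly for the minimum. So we may assume that $sf(s)\ge0$ outside $(\beta^-,\beta^+)$.

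By $(F1)$, $f(0)=0$. Let $\gamma^+$ be the largest zero of $f$ in $(0,\beta^+)$ and $\gamma^-$ the smallest one in $(\beta^-,0)$. With $w=q\phi_p(v')$, $A=q^{1-p'}$ and $\psi=\phi_{p'}$, the equation becomes
\begin{equation}\label{S}
v'=A\,\psi(w),\qquad w'=-qf(v).
\end{equation}
The energy of a pair $(v,w)$ is $E=\frac1{p'}|w/q|^{p'}+F(v)$. Along solutions of \eqref{S}, for any constant $c$,
\begin{equation}\label{E}
E'=-\frac{q'}q\,|v'|^p,\qquad\big(q^{p'}(E+c)\big)'=\big(q^{p'}\big)'\,\big(F(v)+c\big).
\end{equation}

Since uniqueness may fail for \eqref{S}, we shoot with the systems
\begin{equation}\label{Sn}
v'=A\,\psi_n(w),\qquad w'=-qf_n(v).
\end{equation}
Here $\psi_n=\psi$ if $p'\ge2$, and $\psi_n(w)=(w^2+n^{-2})^{(p'-2)/2}w$ otherwise. Thus $\psi_n$ is $C^1$, odd and increasing, $|\psi_n|\le|\psi|$, and $|\psi_n(w)|\ge|\psi(w)|/2$ for $|w|\ge1$. We choose $f_n\in C^1(\R)$, converging to $f$ locally uniformly, with
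\[
f_n(0)=f_n(\gamma^\pm)=0,\qquad sf_n(s)>0\quad\text{for }s\notin[\gamma^-,\gamma^+].
\]
Let $\Psi_n$, $F_n$ be the primitives of $\psi_n$, $f_n$ vanishing at $0$, and fix $\overline F>0$ such that $F\ge-\overline F$ and $F_n\ge-\overline F$ for all $n$. The Hamiltonian and the Lagrangian of \eqref{Sn} are
\[
H_n=A\Psi_n(w)+qF_n(v),\qquad L_n=A\big(w\psi_n(w)-\Psi_n(w)\big)-qF_n(v).
\]
Note that $L_n\ge-qF_n(v)$. The Lagrangian of \eqref{S} is $L=q\big(\frac1p|v'|^p-F(v)\big)$.

The solution of \eqref{Sn} \emph{issued from} $(t,M)$ is the solution on $[t,\infty)$ with $(v,w)(t)=(M,0)$. We extend it to $[0,t]$ by the constant value $(M,0)$.

\begin{lemma}\label{comp}
{\rm(i)} Given a compact interval $I\subset(0,\infty)$ and $D>0$, there is $C$, independent of $n$, with this property: a solution of \eqref{S} or \eqref{Sn} with $|(v,w)|\le D$ at one point of $I$ satisfies $|(v,w)|\le C$ on $I$. In particular, solutions extend to $(0,\infty)$.

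{\rm(ii)} Let $(v_n,w_n)$ be issued from $(t_n,M_n)$, with $0<t_n\le1$ and $|M_n|\le\Lambda$. For every $T$ there is $C=C(\Lambda,T)$ such that
\[
|v_n|\le C,\quad|w_n|\le CQ,\quad|v_n'|\le C\Theta',\quad|L_n|\le Cq\qquad\text{on }(0,T].
\]
Along a subsequence, $t_n\to t$ and $(v_n,w_n)$ converges locally uniformly on $[0,\infty)$ to a pair which is constant on $[0,t]$ and solves \eqref{S} on $(t,\infty)$. Moreover $L_n\to L$ in $L^1(0,T)$.
\end{lemma}

\begin{proof}
(i) The function $Y=A\Psi_n(w)+q(F_n(v)+\overline F)$ has derivative $A'\Psi_n(w)+q'(F_n(v)+\overline F)$, so $|Y'|\le CY$ on $I$. This bounds $w$, hence $v'$ and $v$. The same applies to \eqref{S}.

(ii) As long as $|v_n|\le\Lambda+1$, we have $|w_n|\le CQ$ and $|v_n'|\le C\Theta'$. Hence these bounds hold on an interval $[0,r_1]$ independent of $n$. Beyond $\max\{r_1,t_n\}$ we use (i). Since $Q/q$ is bounded on $(0,T]$, the bound on $L_n$ follows. We conclude by Ascoli's theorem and dominated convergence.
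\end{proof}

By uniqueness, the zeros of $v$ and of $w$ are simple for every nonconstant solution of \eqref{Sn}. In a $C^1$ family of such solutions, each zero can therefore be followed as a $C^1$ function of the parameter, as long as it stays in a compact subset of $(0,\infty)$.

We say that a solution \emph{turns} on an interval if $(v,w)$ avoids there the segment
\[
\Sigma=[\gamma^-,\gamma^+]\times\{0\}.
\]
Note that $E\le0$ on $\Sigma$. A turning solution of \eqref{Sn} crosses the four half-axes transversally and clockwise. Thus maxima above $\gamma^+$ alternate with minima below $\gamma^-$, and $v$ is strictly monotone between them.

\begin{lemma}\label{turn}
Consider a continuous family of solutions of \eqref{Sn}, with parameter $\sigma$ in an interval, and continuous functions $0<r_1(\sigma)\le r_2(\sigma)$. Suppose that the values of $(v,w)$ at $r_1$ and $r_2$ never lie in $\Sigma$. If one member turns on $[r_1,r_2]$, then all of them do.
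\end{lemma}

\begin{proof}
Turning is an open condition. Suppose that a member passes through $(s,0)\in\Sigma$, necessarily at an interior point of $[r_1,r_2]$. It is not constant, so $f_n(s)\ne0$. Hence $\gamma^-<s<\gamma^+$ and the crossing is transversal. So the nearby members also meet $\Sigma$.
\end{proof}

In a $C^1$ family of solutions of \eqref{Sn} we have $\partial_\sigma L_n=w\,\partial_\sigma v'+w'\,\partial_\sigma v=(w\,\partial_\sigma v)'$. Hence, for $C^1$ endpoints $r_1(\sigma)$, $r_2(\sigma)$,
\begin{equation}\label{var}
d\int_{r_1}^{r_2}L_n\,dr=\Big[w(r_j)\,d\big(v(r_j)\big)-H_n(r_j)\,dr_j\Big]_{j=1}^{j=2}.
\end{equation}
Our endpoints will not be monotone in $\sigma$. The next lemma makes up for this.

\begin{lemma}[Area inequality]\label{area}
Let $(x,y):[0,1]\to\R^2$ be an injective, piecewise $C^1$ curve with $x(0)<x(1)$ and $x\le x(1)$. Suppose that either
\begin{itemize}
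\item[(i)] $x\ge x(0)$ and $y>0$ everywhere, or
\item[(ii)] $y(0)\le0$, and $y>0$ wherever $x>x(0)$.
\end{itemize}
Then $\int y\,dx\ge0$.
\end{lemma}

\begin{proof}
Let $\delta>0$. Join the final point to the initial point by the polygon with intermediate vertices
\begin{align*}
&(x(1)+\delta,y(1)),\ (x(1)+\delta,0),\ (x(0)-\delta,0),\ (x(0)-\delta,y(0))&&\text{in case (i)},\\
&(x(1)+\delta,y(1)),\ (x(1)+\delta,-\delta),\ (x(0)+\delta,-\delta)&&\text{in case (ii)}.
\end{align*}
The result is a rectifiable Jordan curve. It runs downwards along its rightmost side, so it is oriented clockwise. By Green's formula, $\oint y\,dx$ is the enclosed area. The polygon contributes $O(\delta)$, and we let $\delta\to0$.
\end{proof}

\section{On the existence of solutions with many zeros}\label{S4}

We first shoot backwards from a large circle.

\begin{lemma}[Amplitude Lemma]\label{amp}
Let $D>\max|\beta^\pm|$. There is $\Lambda$ such that, for all large $n$ and some $\lambda\in(\gamma^+,\Lambda)$ depending on $n$, the solution issued from $(1/n,\lambda)$ turns on $[1/n,1]$ and satisfies $|(v,w)(1)|=D$.
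\end{lemma}

\begin{proof}
\emph{Step 1: following a maximum.} For $\theta\ge0$ consider the solution of \eqref{Sn} with $(v,w)(1)=(D\cos\theta,-D\sin\theta)$. Follow the zero $t(\theta)$ of $w$ with $t(0)=1$, and put $M(\theta)=v(t(\theta))$. The solutions are not constant, so $M$ stays above $\gamma^+$.

The clockwise angle swept by $(v,w)$ between $t(\theta)$ and $1$ is continuous in $\theta$ and congruent to $\theta$ modulo $2\pi$, so it equals $\theta$. Hence $\theta\mapsto(t,M)$ is injective, and $t\ne1$ for $\theta>0$. As $t<1$ for small $\theta>0$, this holds for all $\theta>0$. By Lemma~\ref{turn} the solution turns on $[t,1]$.

On $[1/n,1]$ the angular velocity is bounded uniformly in $\theta$. So $t$ reaches $1/n$ at a first value $\theta_n<\infty$. It remains to find $\Lambda$ such that $M<\Lambda$ on $[0,\theta_n]$ for large $n$. Suppose that, for some $\Lambda>D$ and infinitely many $n$, $M$ reaches $\Lambda$ at a first value $\theta_n'\le\theta_n$. We shall bound $\Lambda$.

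\emph{Step 2: the action.} Put $J(\theta)=\int_t^1L_n-Q(t)F_n(M)$. This is $\int_0^1L_n$ for the solution issued from $(t,M)$. By \eqref{var},
\[
dJ=D^2\sin^2\theta\,d\theta-Q(t)\,dF_n(M),\qquad J(0)=-Q(1)F_n(D).
\]
Apply Lemma~\ref{area}(i) to the curve $(F_n(M),Q(t))$, $0\le\theta\le\theta_n'$, preceded by the segment from $(F_n(\gamma^+),Q(1))$ to $(F_n(D),Q(1))$. This gives
\[
J(\theta_n')\le D^2\theta_n'+Q(1)\overline F.
\]
Let $j\ge1$ be the number of points of $[t,1]$ where $w=0<v$, for $\theta=\theta_n'$. Then $\theta_n'\le2\pi j$. By the equicontinuity in Lemma~\ref{comp}(ii), $j$ is bounded in $n$, and we may take it constant.

In the limit we obtain a pair $(v,w)$ which equals $(\Lambda,0)$ on some $[0,t]$ and solves \eqref{S} afterwards. It satisfies $|(v,w)(1)|=D$ and $\int_0^1L\le Cj$. From here on, constants do not depend on $\Lambda$. By \eqref{E} we have the identity of Pohozaev type
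\[
L+(QE)'=(Q/q)'\,q|v'|^p.
\]
By $(q1)$, $(Q/q)'\ge c>0$ on some $(0,r_1]$. On $[r_1,1]$, $v'$ is bounded in terms of $D$, by Lemma~\ref{comp}(i). Therefore
\begin{equation}\label{kin}
\int_0^1q|v'|^p\le C_*\,j.
\end{equation}

\emph{Step 3: counting the maxima.} Consider the intervals from each of the $j$ maxima to the next zero of $v$, or to $1$ if that comes first. Their limits are non-overlapping intervals $[s_i,s_i']\subset[0,1]$ on which $v$ is nonnegative and nonincreasing. They satisfy
\[
w(s_i)=0,\quad v(s_i)\ge\gamma^+,\quad v(s_1)=\Lambda,\quad v(s_i')=0\ \ (i<j),\quad v(s_j')\le D.
\]
Write $M_i=v(s_i)$. On $[s_i,s_i']$ we have $-w\le f^*(M_i)\,Q$, hence
\begin{equation}\label{drop}
-v'\le\psi(f^*(M_i))\,\Theta'.
\end{equation}
We claim that $\int_{s_i}^{s_i'}q|v'|^p\le K$ implies $M_i\le\mathcal M(K)$, for some function $\mathcal M$. Indeed, if $M_i>2D$, then $v(\bar r)=M_i/2$ for some $\bar r\in(s_i,s_i')$, and $\bar r\ge\varrho(M_i)$ by \eqref{drop}. H\"older's inequality on $[\bar r,s_i']$ gives
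\[
M_i/2-D\le K^{1/p}\,\kappa(\varrho(M_i))^{1/p'},
\]
and the claim follows from $(G)$.

By \eqref{kin}, at least $j/2$ indices satisfy $M_i\le\mathcal M(2C_*)$. For each such $i<j$, \eqref{drop} gives
\[
\Theta(s_i')-\Theta(s_i)\ge\gamma^+\big/\psi\big(f^*(\mathcal M(2C_*))\big).
\]
As $\Theta(1)<\infty$, we get $j\le j_0$ with $j_0$ independent of $\Lambda$. The claim for $i=1$ now yields $\Lambda\le\mathcal M(C_*j_0)$. Any larger $\Lambda>D$ has the required property.
\end{proof}

From now on $k\ge0$ is fixed.

\begin{lemma}\label{rot}
There are $e>0$ and $1\le R_1<R_0$ such that every solution of \eqref{S} with $E(R_1)=e$ has $k+1$ zeros in $(R_1,R_0)$ and turns from $R_1$ up to the last of them. Moreover, $\{F\le2e\}$ is a compact interval, in which $f$ has no zero outside $[\gamma^-,\gamma^+]$.
\end{lemma}

\begin{proof}
The last assertion holds for every $e$ under $(F2)$. In case (c) we fix $e$ so small that it holds.

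\emph{Case} (a). Take $R_1=1$ and $R_0=2$. By Lemma~\ref{comp}(i), $\min_{[1,2]}|(v,w)|\to\infty$ as $e\to\infty$. Let $2c=(p-1)\min_{[1,2]}A$. Given $K$, for large $e$ the solution turns on $[1,2]$ and satisfies there
\[
q\,vf(v)+(p-1)A|w|^{p'}\ge K|v|^p+c|w|^{p'}.
\]
On an interval where $v\ne0$, the function $\xi=w/\phi_p(v)$ then obeys $\xi'\le-K-c|\xi|^{p'}$. The length of such an interval is at most $\int_\R(K+c|\xi|^{p'})^{-1}d\xi$, which tends to $0$ as $K\to\infty$.

\emph{Cases} (b) \emph{and} (c). Let $[R_1,R_0]$ be one of the intervals in $(q3)$. Put $\bar q=q/q(R_1)\in[1/m,m]$ and $\bar w=w/q(R_1)$, so that
\[
v'=\psi(\bar w/\bar q),\qquad\bar w'=-\bar qf(v).
\]
We show that, during its first $2k+4$ passages through a closed quadrant within $[R_1,R_0]$, the point $(v,\bar w)$ stays in a compact set $\mathcal K$. This set is independent of the interval, is disjoint from $\Sigma$, and has $vf(v)>0$ wherever $\bar w=0$.

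In case (b) write $F=F_+-F_-$, with $F_\pm=\max\{\pm F,0\}$. Put $V=\int_{\beta^-}^{\beta^+}|f|$ and $\mathcal E_\mu=\frac1{p'}|\bar w|^{p'}+\mu F_+(v)$. Almost everywhere,
\[
\mathcal E_\mu'=(\mu-\bar q^{\,p'})\,(F_+(v))'+\bar q^{\,p'}(F_-(v))'.
\]
During a passage, $F_+(v)$ is monotone and $F_-(v)$ has variation at most $V$. Taking $\mu=m^{p'}$ or $\mu=m^{-p'}$, we find
\[
\mathcal E_1(r)\le m^{2p'}\big(\mathcal E_1(\tilde r)+V\big)
\]
for any two points $r,\tilde r$ of the same passage. Also $e\le\mathcal E_1(R_1)\le e+\overline F$, and $\mathcal E_1=0$ on $\Sigma$. So, if $e$ is large in terms of $k$, $m$ and $V$, we can take $\mathcal K=\{1\le\mathcal E_1\le e'\}$ for a suitable $e'$. This set is compact by $(F2)$.

In case (c), cut an interval from $(q3)$ into $j$ equal parts. As $q$ is monotone, $\max q\le m^{1/j}\min q$ on one of them. So we may assume that $m^{-p'}(e+\overline F)-\overline F\ge e/2$. Then \eqref{E} with $c=\overline F$ gives $e/2\le E\le e$ on $[R_1,R_0]$, which provides $\mathcal K$.

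Now choose $\delta>0$ with $f(v)\operatorname{sign}v\ge\delta$ on $\mathcal K\cap\{|\bar w|\le\delta\}$. In a passage, the set where $|\bar w|\le\delta$ is an interval of length at most $m$, because there $\bar w'$ has a fixed sign and $|\bar w'|\ge\delta/m$. Elsewhere $|v'|\ge\psi(\delta/m)$, and $v$ is monotone and bounded. So the length of a passage is bounded in terms of $\mathcal K$ and $m$. It suffices to take $R_0-R_1$ large.
\end{proof}

\begin{prop}\label{start}
There are $\Lambda$ and, for large $n$, numbers $\lambda_n\in(\gamma^+,\Lambda)$ with the following property. The solution issued from $(1/n,\lambda_n)$ turns from $1/n$ up to its $(k+1)$-th zero, and this zero is less than $R_0$. In case {\rm(c)}, moreover, the solution issued from $(1/n,\lambda)$ has $E(R_1)\le e$ for all $\lambda\in[\gamma^+,\lambda_n]$.
\end{prop}

\begin{proof}
By Lemma~\ref{comp}(i) we can choose $D$, independent of $n$, such that $|(v,w)(1)|=D$ implies $E>e$ on $[1,R_1]$. Lemma~\ref{amp} then gives $\hat\lambda_n<\Lambda$ for which the solution turns on $[1/n,R_1]$ and has $E(R_1)>e$. For $\lambda=\gamma^+$ the solution is constant and $E<0$. Among the $\lambda\in(\gamma^+,\hat\lambda_n)$ with $E(R_1)=e$, let $\lambda_n$ be the largest in cases (a) and (b), and the smallest in case (c).

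The corresponding solution turns on $[1/n,R_1]$ for large $n$. In cases (a) and (b) this follows from Lemma~\ref{turn}. In case (c), every limit given by Lemma~\ref{comp}(ii) has $F(v(0))\ge E\ge e$ on $(0,R_1]$, so it avoids $\Sigma$ on $[0,R_1]$.

Finally, Lemma~\ref{rot} applies to every such limit. The zeros it provides are simple, so its conclusion passes to the approximating solutions.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Let $R>R_0$. Let $\lambda$ decrease from $\lambda_n$, and follow the first zeros $z_1<\dots<z_{k+1}$ of the solution issued from $(1/n,\lambda)$. As $\lambda\to\gamma^+$, this solution tends locally uniformly to the constant $\gamma^+$. So $z_{k+1}$ reaches $R$ for the first time at some $\lambda_{n,R}>\gamma^+$. The interval $I_{n,R}=[\lambda_{n,R},\lambda_n]$ will always be run through downwards.

By Lemma~\ref{turn}, for $\lambda\in I_{n,R}$ the solution turns up to $z_{k+1}$. Its extrema $t_i$ and its zeros are $C^1$ functions of $\lambda$, with
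\[
1/n=t_0<z_1<t_1<\dots<t_k<z_{k+1}\le R.
\]
Put $M_i=v(t_i)$. By Sard's theorem we can choose regular values $\beta_n^+\in(\gamma^+,\beta^+)$ and $\beta_n^-\in(\beta^-,\gamma^-)$ of all the functions $M_i$ on $I_{n,R}$, with $|\beta_n^\pm-\beta^\pm|\le1/n$. Let $x_0=t_0$. For $i\ge1$, let $x_i$ be the first point of $[z_i,t_i]$ at which $w=0$ or $v\in\{\beta_n^-,\beta_n^+\}$.

We say that a property holds \emph{eventually} if, for every $R>R_0$, it holds for all $n\ge n(R)$ and all $\lambda\in I_{n,R}$. For $0\le i\le k$ we shall prove:
\begin{itemize}
\item[$(\mathrm I_i)$] there is $T$ such that eventually $x_i\le T$;
\item[$(\mathrm{II}_i)$] there is $K\ge R_0$ such that eventually $t_i\le K$ and $\beta^-\le v\le\beta^+$ on $[K,z_{i+1}]$.
\end{itemize}
The point is that $T$ and $K$ do not depend on $R$, and neither do the constants below. We write the proofs for $M_i>0$. The other sign is symmetric, since $(G)$ is no longer needed.

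\begin{lemma}\label{top}
$(\mathrm I_i)$ implies $(\mathrm{II}_i)$.
\end{lemma}

\begin{proof}
We may take $T\ge R_0$. If $M_i<\beta_n^+$, then $t_i=x_i\le T$ and there is nothing to prove. Otherwise let $\bar r$ be the point of $[t_i,z_{i+1}]$ where $v=\beta_n^+$. It is enough to bound $\bar r$, so assume $\bar r>T$. Then $v\ge\beta_n^+$ on $[T,\bar r]$, and $|(v,w)(T)|\le C$ by Lemma~\ref{comp}(ii).

There is a constant $\overline M$, with $f>0$ on $(\gamma^+,\overline M]$, such that eventually $v\le\overline M$ on $[T,z_{i+1}]$. In case (c), all limits have $F(v)\le E\le e$ on $[R_1,R]$ by Proposition~\ref{start}. So eventually $F(v)\le2e$ there, and we use Lemma~\ref{rot}. In cases (a) and (b) the bound is clear if $t_i\le T$. Otherwise, with $q_0=\inf_{[1,\infty)}q>0$, we have on $[T,t_i]$
\[
\big(\Psi_n(w)+q_0^{p'}F_n(v)\big)'=\psi_n(w)f_n(v)\big(q_0^{p'}A-q\big)\le0.
\]
This bounds $F_n(M_i)$, and hence $M_i$ for large $n$, by $(F2)$.

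Consequently $|w|\le CQ$ on $[T,z_{i+1}]$, and $w\le C-cQ$ on $[T,\bar r]$ with $c>0$. Since $Q\to\infty$, there is a constant $T_1\ge T$ such that
\[
|v'|\le C\Theta'\ \text{ on }[T,z_{i+1}],\qquad v'\le-c'\Theta'\ \text{ on }[T_1,\bar r],\qquad c'>0.
\]
If $\Theta(\infty)=\infty$, the second inequality bounds $\bar r$. If $\Theta(\infty)<\infty$, the first gives $\gamma^+\le v(\bar r)\le C(\Theta(\infty)-\Theta(\bar r))$, which also bounds $\bar r$.
\end{proof}

\begin{lemma}[Action Lemma]\label{action}
Let $1\le i\le k$. Suppose that $(\mathrm{II}_{i-1})$ holds with constant $K$, and that $(\mathrm I_i)$ fails. Then there is $C$ such that, for every $T>K$, system \eqref{S} has a solution with the following properties:
\begin{itemize}
\item[(i)] on $[K,T]$, $v$ is nondecreasing and $\beta^-\le v\le\beta^+$;
\item[(ii)] $v(T)\ge\gamma^+$, and either $v(T)=\beta^+$ or $w(T)=0$;
\item[(iii)] $v$ has a zero in $(T,\infty)$;
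\item[(iv)] $\int_K^Tq\big(\frac1p|v'|^p+|F(v)|\big)\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{comp}(ii) there is $C_0$ such that
\begin{equation}\label{C0}
\int_{1/n}^K|L_n|\le C_0\qquad\text{for all $n$ and all }\lambda\in[\gamma^+,\Lambda].
\end{equation}
Write $x=x_i$ and $S(\lambda)=\int_{1/n}^xL_n$. We have $x(\lambda_n)<K$. Given $T>K$, there are $R$ and infinitely many $n$ for which $x$ reaches $T$ at a first parameter $\bar\lambda\in I_{n,R}$. We shall prove that
\begin{equation}\label{goal}
S(\bar\lambda)\le C_0+o(1)\qquad\text{as }n\to\infty.
\end{equation}
Since $t_{i-1}\le K<T\le t_i<z_{i+1}\le R$ at $\bar\lambda$, a limit of these solutions then has all the stated properties, with $C=2C_0$.

\emph{Step 1: a simple curve.} For $\lambda\in[\bar\lambda,\lambda_n]$ put $y=H_n(x)-q(x)F_n(\beta_n^+)$. There are two possibilities:
\begin{align*}
&M_i>\beta_n^+:&&v(x)=\beta_n^+,\quad w(x)>0,\quad y=A(x)\Psi_n(w(x))>0;\\
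&M_i\le\beta_n^+:&&x=t_i,\quad w(x)=0,\quad y=q(x)\big(F_n(M_i)-F_n(\beta_n^+)\big)\le0.
\end{align*}
Thus $(x,y)$ determines $(v,w)(x)$, hence $\lambda$. So the continuous curve $\lambda\mapsto(x,y)$ is injective.

It is $C^1$ except at the finitely many $\lambda$ where $M_i=\beta_n^+$. At such a point $\partial_\lambda v(t_i)=M_i'\ne0$. On the side where $M_i>\beta_n^+$, the equation $v(x)=\beta_n^+$ therefore gives $\lambda$ as a $C^1$ function of $x$. Using $x$ as the parameter there, the curve and the family of solutions become piecewise $C^1$. By \eqref{var},
\begin{equation}\label{dS}
dS=-H_n(x)\,dx=-y\,dx-F_n(\beta_n^+)\,dQ(x).
\end{equation}
Along any sub-arc the last term contributes at most $|F_n(\beta_n^+)|\,Q(R)=o(1)$.

If $y>0$ wherever $x\ge K$, apply Lemma~\ref{area}(i) from the last parameter at which $x=K$. With \eqref{C0} and \eqref{dS}, this gives \eqref{goal}.

Otherwise, let $\lambda'$ maximize $x$ on the compact set $\{y\le0\}$, and put $x'=x(\lambda')\in[K,T]$. If $x'=T$, then $\lambda'=\bar\lambda$. If $x'<T$, then Lemma~\ref{area}(ii) applies to the arc from $\lambda'$ to $\bar\lambda$. In both cases $S(\bar\lambda)\le S(\lambda')+o(1)$, and it remains to bound $S(\lambda')$.

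\emph{Step 2: sliding the maximum to the right.} Let $M=M_i(\lambda')\in(\gamma^+,\beta_n^+]$, and recall that $x'=t_i(\lambda')$. For $\tau\ge x'$ let $u_\tau$ be the solution issued from $(\tau,M)$. Follow its first zero $Z(\tau)>\tau$, starting from $Z(x')=z_{i+1}(\lambda')\le R$, up to the first value $\tau_1$ with $Z(\tau_1)=R+1$. By Lemma~\ref{turn}, $u_\tau$ turns on $[\tau,Z(\tau)]$, so it decreases there from $M$ to $0$.

Consider the path of pairs made of two parts:
\[
(t_i(\lambda),M_i(\lambda)),\ \ \lambda\text{ from }\lambda_n\text{ to }\lambda';\qquad\text{then}\qquad(\tau,M),\ \ x'\le\tau\le\tau_1.
\]
Each part is injective. They meet only at the junction, because on the first part $M_i\le\beta_n^+$ implies $t_i=x\le x'$.

To each pair associate $(z,h)$, where $z$ is the first zero of the solution issued from it and $h=H_n(z)>0$. The point $(z,h)$ determines the solution of \eqref{Sn} through it, and so also the last maximum before $z$. Hence $(z,h)$ describes an injective, piecewise $C^1$ curve. It starts with $z<K$, and ends when $z$ first reaches $R+1$. Along it define
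\[
\widetilde S=\int_{1/n}^{z_{i+1}}L_n\quad\text{on the first part},\qquad
\widetilde S=S(\lambda')+\int_{x'}^{Z(\tau)}L_n(u_\tau)\quad\text{on the second}.
\]
In the last integral $u_\tau\equiv M$ on $[x',\tau]$, which contributes $-F_n(M)(Q(\tau)-Q(x'))$. The function $\widetilde S$ is continuous, and \eqref{var} gives $d\widetilde S=-h\,dz$ on both parts.

On the second part $z>x'\ge K$. So the last point with $z=K$ lies on the first part, and there $\widetilde S\le C_0$ by \eqref{C0}. Lemma~\ref{area}(i) now gives $\widetilde S(\tau_1)\le C_0$. On the other hand, $L_n\ge-qF_n$ and $F\le0$ on $[0,\beta^+]$, so
\[
\widetilde S(\tau_1)\ge S(\lambda')-Q(R+1)\max_{[0,\beta^+]}|F_n-F|=S(\lambda')-o(1).
\]
This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{barrier}
For $1\le i\le k$, $(\mathrm{II}_{i-1})$ implies $(\mathrm I_i)$.
\end{lemma}

\begin{proof}
If not, Lemma~\ref{action} provides a solution for every $T>K$.

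Suppose first that $(q2)$ holds. For each integer $j\ge1$ take a unit interval in $[K+1,\infty)$ on which $\int q\ge j^2$, and cut it into $j$ equal parts. One of them, $I_j=[T_j',T_j]$, satisfies
\[
\int_{I_j}q\ge j,\qquad\int_{I_j}q^{1-p'}\le C/j.
\]
Let $(v_j,w_j)$ be the solution for $T=T_j$. By (iv) and H\"older's inequality, the oscillation of $v_j$ on $I_j$ tends to $0$. By (iv) again, $\min_{I_j}|F(v_j)|\to0$. Since $v_j(T_j)\ge\gamma^+$, it follows that $\max_{I_j}|v_j-\beta^+|\to0$. As $f(\beta^+)>0$,
\[
W_j:=w_j(T_j')\ge\int_{I_j}qf(v_j)\to\infty.
\]
We have $w_j\ge W_j$ on the part of $[K,T_j']$ where $v_j\ge\gamma^+$, because $f(v_j)\ge0$ there. Now $q|v_j'|^p=w_jv_j'=Aw_j^{p'}$. So $\int_K^{T_j}q|v_j'|^p$ is at least $W_j(v_j(T_j')-\gamma^+)$ if $v_j(K)\le\gamma^+$, and at least $W_j^{p'}\int_K^{K+1}A$ otherwise. Both bounds contradict (iv).

If $(q2)$ fails, we are in case (c) and $q$ is bounded. Consider the solution for a large $T$, and put $e_T=E(T)$. By (iii) and \eqref{E}, $E\ge0$ up to the first zero after $T$. Then (ii) forces $v(T)=\beta^+$. On $[K,T]$,
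\[
|v'|^p=p'\big(E-F(v)\big)\ge e_T+|F(v)|.
\]
Since $f(\beta^\pm)\ne0$, the function $|F|^{-1/p}$ has a finite integral $C_\eps$ over $[\beta^-,\beta^+]\setminus[-\eps,\eps]$. So the part of $[K,T]$ where $|v|>\eps$ has length at most $C_\eps$, and
\[
e_T^{1/p}\,(T-K-C_\eps)\le2\eps.
\]
As $\eps>0$ is arbitrary, $T^pe_T\to0$. In particular $w(T)\to0$, and $v'$ is uniformly bounded on $[T,\infty)$.

Hence there are $\tau,c>0$, independent of $T$, such that $v>0$ and $f(v)\ge c$ on $[T,T+2\tau]$. Integrating $w'=-qf(v)$, we find for large $T$ that $|v'|\ge c'>0$ on $[T+\tau,T+2\tau]$. By \eqref{E},
\[
e_T\ge E(T)-E(T+2\tau)\ge c''\big(q(T+2\tau)-q(T+\tau)\big),\qquad c''>0.
\]
Thus $r^p(q(r+\tau)-q(r))\to0$. Summing finitely many such increments contradicts $(q4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Statement $(\mathrm I_0)$ is trivial. By Lemmas~\ref{top} and~\ref{barrier} and induction, $(\mathrm{II}_k)$ holds with some $K$. Let $C_0$ be as in \eqref{C0} for this $K$, and let $R>K$.

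On $I_{n,R}$ the curve $(z,h)=(z_{k+1},H_n(z_{k+1}))$ is injective, $h>0$, and $d\int_{1/n}^zL_n=-h\,dz$. Apply Lemma~\ref{area}(i) from the last parameter with $z=K$. At $\lambda=\lambda_{n,R}$ we obtain $\int_{1/n}^RL_n\le C_0$. Using $(\mathrm{II}_k)$ and taking $n=n(R)\ge R$ large enough, we deduce
\[
\int_K^Rq\,|F(v)|\le2C_0+1.
\]

Let $R\to\infty$. By Lemma~\ref{comp}(ii), a subsequence converges to a solution of \eqref{S} on $(0,\infty)$ with $|w|\le CQ$ near $0$. By $(q1)$, $v\in C^1([0,\infty))$ and $v'(0)=0$. There are points $0=t_0<\dots<t_k\le K$ with $(-1)^iv(t_i)\ge\min|\gamma^\pm|$, and $v$ is monotone between them. On $[t_k,\infty)$, $(-1)^kv$ is nonnegative and nonincreasing. So $v$ changes sign exactly $k$ times.

Moreover $\beta^-\le v\le\beta^+$ on $[K,\infty)$, and $\int_K^\infty q|F(v)|<\infty$. Since $Q\to\infty$, the limit $\ell$ of $v$ satisfies $F(\ell)=0$. If $\ell=\beta^\pm$, then $v\equiv\beta^\pm$ on $[K,\infty)$, which is impossible because $f(\beta^\pm)\ne0$. Hence $\ell=0$, and $v$ solves \eqref{P}.

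There is no node after $t_k$, so it remains to exclude double zeros in $(0,t_k)$. If $q$ is strictly increasing, then $E$ is nonincreasing with a nonnegative limit, and it is not constant on $[t_k,\infty)$. Hence $E>0$ on $(0,t_k]$, and there is no double zero there. If $F(s)=O(|s|^p)$, put $Y=|E|+|v|^p$. On compact subsets of $(0,\infty)$ we have $|v'|^p\le CY$, hence $|Y'|\le CY$ almost everywhere. A double zero would then give $v\equiv0$.
\end{proof}

\section{Counterexamples and concluding remarks}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T2}]
We begin with the last sentence. If $(q4)$ fails, the increments $q(j+1)-q(j)$ are summable, so $q$ is bounded. If $(q3)$ holds, then $Q/q\ge|I|/m$ at the right end of each of its intervals $I$. If $(q3)$ fails, there is $\ell$ with $q(r+\ell)\ge2q(r)$ for all $r\ge1$. Then $Q(r)\le Q(1)+2\ell q(r)$ for $r\ge1$, and so $Q/q\le C_*$ on $(0,\infty)$ for some $C_*$.

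By Theorem~\ref{T1}(c), (ii) implies (i). For the converse we use odd functions $f\in C^1(\R)$ which are negative on $(0,1)$, positive on $(1,\infty)$, constant on $[2,\infty)$, and satisfy $|f(s)|\le C|s|^{p-1}$. They fulfil $(F1)$ and $(F2)$. They also fulfil $(G)$, since $\varrho(s)=1$ for large $s$. Let $v$ be a solution of \eqref{P} with $v(0)>0$. As shown at the end of Section~\ref{S5}, it has no double zero.

\emph{Suppose that $(q3)$ fails.} Multiplying $f$ by a small constant, we may assume that $|f(s)|\le\eps|s|^{p-1}$ with $\eps(pC_*)^p<1$. If $v(z)=0$, then
\[
\int_0^zq|v|^p=-p\int_0^zQ\,\phi_p(v)\,v'\le pC_*\int_0^zq|v|^{p-1}|v'|.
\]
By H\"older's inequality and the equation,
\[
\int_0^zq|v|^p\le(pC_*)^p\int_0^zq|v'|^p=(pC_*)^p\int_0^zq\,vf(v)\le\eps(pC_*)^p\int_0^zq|v|^p.
\]
This is absurd, so $v$ has no zero.

\emph{Suppose that $(q4)$ fails.} Then $q$ is bounded, and
\[
\eta(r):=\sup_{s\ge r}\big(q(s+1)-q(s)\big)=o(r^{-p}).
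\]
Choose a continuous decreasing function $\delta:[1,\infty)\to(0,1)$ which tends to $0$ so slowly that $r^p\eta=o(\delta^p)$. Then choose $f$ so flat at $0$ that
\begin{equation}\label{flat}
r^p\big(\eta(r)+|F(\delta(r))|\big)=o\big(\delta(r)^p\big)\qquad\text{as }r\to\infty.
\end{equation}
The constants below do not depend on $v$.

The energy is nonincreasing, and it tends to $0$ because $v$ does. So $|v|\ge\beta^+>1$ at every critical point, and the set of zeros is bounded. Suppose that $v$ has a last zero $z\ge1$, with $v>0$ after it, say. Every critical point in $(z,\infty)$ is a strict maximum, so there is exactly one.

By \eqref{E} with $c=-\min F$, we have $E\le C$, and so $|v|+|v'|\le C$, on $[1,\infty)$. Hence the function $|v'|^p=p'(E-F(v))$ has integral and total variation at most $C$ on $[z,\infty)$. For $t\ge z$ this gives
\[
E(t)=\int_t^\infty\frac{q'}q|v'|^p\le\frac{\eta(t)}{q(1)}\sum_{j\ge0}\ \max_{[t+j,t+j+1]}|v'|^p\le C\eta(t).
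\]
Let $t>z$ be the first point where $v(t)=\delta(t)$, and take $c=|F(\delta(t))|$. On $[z,t]$ the function $v$ increases, so $F(v)+c\ge0$. By \eqref{E},
\[
|v'|^p\le p'(E+c)\le C(\eta(t)+c)\qquad\text{on }[z,t].
\]
Therefore $\delta(t)^p\le Ct^p(\eta(t)+c)$, and \eqref{flat} bounds $t$.

Thus the zeros of all such solutions lie in a fixed interval $[0,T]$. As $f$ is bounded, $|v'|\le C\Theta'$. Between two zeros $|v|$ exceeds $1$. So the number of zeros is at most $1+C\Theta(T)$, and (i) fails.
\end{proof}

\subsection*{Concluding remarks}

\subsubsection*{The critical exponent}
In $(G)$, $o$ cannot be replaced by $O$. For $p=2$, $q=r^{d-1}$, $d\ge3$ and $f(s)=|s|^{4/(d-2)}s-s$, Pohozaev's identity excludes all nontrivial solutions; see \cite{BL}.

\subsubsection*{Double zeros}
If $q$ is not strictly increasing and $F$ is not $O(|s|^p)$ at $0$, our proof does not exclude that a change of sign takes place across an interval on which $v$ vanishes. This is why Theorem~\ref{T1} is stated first for sign changes.

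\subsubsection*{Open cases}
For non-monotone weights we have obtained sufficient conditions only. In particular, we do not know whether $(F2)$ can be dropped in case (b), as it is in case (c).

\appendix
\section{Comparison with the earlier hypotheses}\label{App}

The sub-criticality condition $(SC)$ of \cite{CDGM} includes the requirement that, for some $\alpha\in(0,1)$ and $\mu\ge0$,
\begin{equation}\label{SC}
\lim_{s\to+\infty}\ \inf_{s_1,s_2\in[\alpha s,s]}\big(F(s_2)-\mu s_2f(s_2)\big)\,Q\Big(\Big(\frac{(1-\alpha)s}{\phi_{p'}(f(s_1))}\Big)^{1/p'}\Big)=\infty.
\end{equation}

\begin{prop}
Assume \eqref{old}, $(F1)$, $f>0$ on $[\beta^+,\infty)$, and \eqref{SC}. Then $(q1)$, $(q3)$, $(q4)$ and $(G)$ hold.
\end{prop}

\begin{proof}
By \eqref{old}, $Q\le rq$, and $\delta^{C_2}q(r)\le q(\delta r)\le\delta^{C_1}q(r)$ for $0<\delta\le1$. So $q(0^+)=0$, $q$ is unbounded, and $Q(2r)\le CQ(r)$. Conditions $(q3)$ and $(q4)$ follow. Let $g=q'/q$ and $\delta=C_1/(2C_2)$. Then $g(s)\ge2g(r)$ for $s\le\delta r$, and $g$ is decreasing, so
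\[
q(r)\Big(\frac Qq\Big)'(r)=\int_0^rq(s)\big(g(s)-g(r)\big)\,ds\ge\tfrac12\,q(\delta r)\ge\tfrac12\,\delta^{C_2}q(r).
\]
This proves $(q1)$.

Put $r_s=(s^{p-1}/f^*(s))^{1/p}$ and $x_s=\min\{1,r_s/2\}$. Since $\Theta(r)\le r^{p'}$, we have $\varrho(s)\ge x_s$. It suffices to prove that
\begin{equation}\label{step}
\kappa(x_s)\le\kappa(x_{\alpha s})+o(s^{p'}),
\end{equation}
because summation along $s,\alpha s,\alpha^2s,\dots$ then gives $(G)$.

Only those $s$ with $x_s<x_{\alpha s}$ need to be considered. For them $x_s=r_s/2$ and $f^*(s)>f^*(\alpha s)$, so $f^*(s)=f(s_1)$ with $s_1\in[\alpha s,s]$. By \eqref{SC} with $s_2=\alpha s$, the product $F(\alpha s)Q(x_s)$ tends to infinity along these $s$. From $F(\alpha s)\le\alpha sf^*(\alpha s)$ we get $x_{\alpha s}^p\le s^p/F(\alpha s)$. Finally, $q(r)\ge Q(x_s)/r$ for $r\ge x_s$. Therefore
\[
\kappa(x_s)-\kappa(x_{\alpha s})\le\Big(\frac{x_{\alpha s}^p}{Q(x_s)}\Big)^{p'-1}\le s^{p'}\big(F(\alpha s)Q(x_s)\big)^{1-p'},
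\]
which proves \eqref{step}.
\end{proof}

\end{document}
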